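# Local Gaussianity of Itô semimartingales in total variation, with noise independent of the volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct block estimates of log-variance from $n$ high-frequency observations of a jump-diffusion. With probability tending to one, they equal a signal plus i.i.d. Gaussian noise on all blocks at once, and the noise is independent of the signal. The signal is a copy of the log-variance path that lies within $o_P(n^{-1/2})$ of the true path. This holds for any degree of leverage and at the efficient noise level. Block averages of devolatilized increments simultaneously equal those of an independent Gaussian sample. Procedures for the Gaussian sequence model therefore carry over to stochastic volatility, and their limit theorems become stable ones. We allow volatility of regularity $H>1/4$ that depends in a Lipschitz way on the price's Brownian motion, and jumps of activity $r<1$. No such reduction exists for $H\le1/4$ or $r>1$, and independence cannot be achieved over all Itô semimartingale volatilities.

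*Key words:* Itô semimartingale, high-frequency data, leverage effect, Gaussian white noise, coupling, transport inequality.

## 1. Introduction

Consider a jump-diffusion
$$X_t=X_0+\int_0^t\alpha_s\,ds+\int_0^t\sigma_s\,dW_s+\sum_{s\le t}\Delta X_s, \tag{1.1}$$
observed at the times $i/n$ in $[0,1]$. Over a short window, its increments resemble a normal sample with variance $\sigma_t^2/n$. Most of high-frequency inference rests on this local Gaussianity. Todorov and Tauchen [17] made it feasible for one statistic, the empirical c.d.f. of the devolatilized increments. The question behind their work is how far one may go in treating the data as Gaussian.

The strongest useful answer would be the following. Split the sample into blocks of $k$ increments, and let $\bar V_j$ be the average of $V_t=\log\sigma_t^2$ over block $j$. One would like estimates satisfying
$$\widehat V_j=\bar V_j+\sqrt{2/k}\;\varepsilon_j,\qquad \varepsilon_j\ \text{i.i.d. }N(0,1)\text{ and independent of }\sigma. \tag{1.2}$$
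Conditionally on $\sigma$, this is the Gaussian sequence model, so the whole of nonparametric regression would apply. Models of this kind underlie state-space methods for realized variance, from [2] to the recent [20]. For smooth deterministic volatility they are justified by Le Cam theory; see [6], and [13] for noisy data.

With leverage, (1.2) is false as it stands. When $\sigma$ is driven by $W$, its path can determine $W$, and with it the estimation errors. Leverage has therefore been handled one statistic at a time, through stable limit theorems [1, 8].

Two general results are closest to ours. Mykland and Zhang [12] show, for continuous $X$ and blocks of bounded size, that the law of the data is contiguous to a locally Gaussian law. Jacod, Li and Liao [7] approximate a growing vector of spot volatility statistics by independent functions of the Brownian increments; see also [3]. In neither result is the noise independent of the volatility path.

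We prove that (1.2) holds in total variation once $\sigma$ is replaced by a copy of itself at distance $o_P(n^{-1/2})$. This distance is negligible for estimation at any rate up to $\sqrt n$. The result covers multifactor diffusions with jumps, local volatility, and Gaussian rough volatility with $H>1/4$, under any correlation with the price.

The main idea is to make the estimation errors depend only on oscillations of $W$ with wavelength of order $(\log n)/n$. After a small randomization, the errors carry little information about these oscillations. Talagrand's transport inequality [16] then lets us move $W$ slightly, to a Brownian motion that is exactly independent of the errors. Obtaining an independent copy by optimal transport is a known device for dependent sequences [4]. To make the errors exactly Gaussian we use a signed deconvolution kernel, an idea used for other location models in [11].

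Section 2 states the assumptions and Section 3 defines the statistics. Section 4 contains the main theorems, Section 5 their consequences for inference, and Section 6 the impossibility results. Proofs are in Section 7.

## 2. Setup

The process (1.1) is defined on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Here $W$ is an $(\mathcal F_t)$-Brownian motion, and $\alpha$ and $\sigma$ are progressively measurable. We write $\mathbb E_s=\mathbb E(\cdot\mid\mathcal F_s)$. The norms of $L^2[0,1]$ and $L^2(\mathbb P)$ are $\|\cdot\|$ and $\|\cdot\|_{\mathbb P}$. A functional of a Brownian path is *even* if it is unchanged when the path changes sign.

**Assumption A.** There are constants $K$, $H\in(1/4,1/2]$, $r\in(0,1)$ and $\rho>0$ such that the following hold for $0\le s\le t\le1$.

**A1.** We have $1/K\le\sigma_t\le K$, $\ \|\alpha_t-\alpha_s\|_{\mathbb P}\le K(t-s)^\rho$, and
$$\mathbb E_s\sum_{s<u\le t}(|\Delta X_u|^r\wedge1)\le K(t-s).$$

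**A2.** For every centered, even, square-integrable functional $\gamma$ of $(W_u-W_s)_{s\le u\le t}$,
$$\big\|\mathbb E_s|\sigma_t-\sigma_s|^2\big\|_{\mathbb P}\le K(t-s)^{2H},\qquad \|\mathbb E_s(\gamma\sigma_t)\|_{\mathbb P}\le K\|\gamma\|_{\mathbb P}(t-s)^{2H}.$$

The last condition says that volatility responds to even features of the Brownian path only at second order. It does not limit leverage, which is an odd effect. The next assumption concerns the dependence of $\sigma$ on $W$.

**Assumption B.** We have $\sigma=\Lambda(W,Z)$ for a measurable map $\Lambda$ and a random element $Z$ independent of $W$. For each $A>0$ there is a constant $K_A$ with the following property. Let $W'$ be a Brownian motion such that $(W,W')$ is independent of $Z$ and $f=W'-W$ has a derivative $\dot f\in L^2[0,1]$. Then, on $\{\sup|W|\vee\sup|W'|\le A\}$,
$$\mathbb E\big(\|\Lambda(W',Z)-\Lambda(W,Z)\|^2\mid W,W'\big)\le K_A\|f\|^{1+2H}\|\dot f\|^{1-2H}.$$

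For $H=1/2$ this is a local Lipschitz condition in $L^2[0,1]$. The usual models satisfy both assumptions. Below, $\bar\sigma$ is a $C^2$ function with bounded derivatives and values in $[1/K,K]$.

**Proposition 1.**

(a) *Let $d\sigma=\tilde\alpha\,dt+\tilde\sigma\,dW+dM$, with $\tilde\alpha$ and $\tilde\sigma$ bounded and $\|\tilde\sigma_t-\tilde\sigma_s\|_{\mathbb P}\le K(t-s)^{1/2}$. Suppose $M$ is a square-integrable martingale, orthogonal to $W$, with $d\langle M\rangle\le K\,dt$. Then A2 holds with $H=1/2$.*

(b) *Let $\sigma=\bar\sigma(Y)$, where $Y$ takes values in $\mathbb R^d$ and solves*
$$dY_t=a_0(Y_t)\,dt+a_1(Y_t)\,dW_t+a_2(Y_t)\,dB_t+\int a_3(Y_{t-},x)\,\tilde\mu(dt,dx).$$
*Here $B$ is a multivariate Brownian motion independent of $W$, and $\tilde\mu$ is a compensated Poisson measure with intensity $dt\otimes\lambda(dx)$. Suppose that $a_0$ and $a_2$ are bounded and Lipschitz, and that $a_1\in C_b^3$. Suppose that the supremum and the Lipschitz constant of $a_3(\cdot,x)$ are at most $\bar a(x)$, for some bounded $\bar a\in L^2(\lambda)$. Then A2 and B hold with $H=1/2$.*

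(c) *Let $\sigma=\bar\sigma(Y)$, where $Y_t=\int_0^t(t-s)^{H-1/2}(\varrho\,dW_s+\sqrt{1-\varrho^2}\,dB_s)$, with $H\in(1/4,1/2)$ and $|\varrho|\le1$. Then A2 and B hold.*

In (b), $X$ may be a component of $Y$. The boundedness conditions are removed by localization; see Section 7.1.

## 3. Block statistics of the high-frequency increments

Fix $\kappa$ with
$$\max(r/2,\,1-2H)<\kappa<1, \tag{3.1}$$
and set
$$m=\lceil\log n\rceil,\qquad \eta=1/m,\qquad p=\lceil n^\kappa/m\rceil,\qquad k=mp,\qquad J=\lfloor n/k\rfloor .$$
We form $J$ consecutive blocks, each made of $p$ groups of $m$ increments. For a function $v$, its average over the time interval of block $j$ is $\bar v_j$.

Let $x_l\in\mathbb R^m$ collect the variables $\sqrt n(X_{i/n}-X_{(i-1)/n})$ in group $l$. Let $\Pi$ be the projection of $\mathbb R^m$ that subtracts the mean of the coordinates. The sample variance and the devolatilized increments of the group are
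$$\hat\sigma_l^2=\frac{|\Pi x_l|^2}{m-1},\qquad u_l=\frac{\Pi x_l}{\hat\sigma_l}\quad(u_l=0\text{ if }\hat\sigma_l=0).$$
Let $L_l$ be $\log\hat\sigma_l^2$ clipped to $[-\log n,\log n]$. No threshold for jumps is needed.

Let $\psi$ be the digamma function, and put
$$a=(m-1)/2,\qquad c_n=\psi(a)-\log a,\qquad b^2=\psi'(a)/p.$$
Let $S$ be the standardized sum of $p$ independent $\log\chi^2_{m-1}$ variables, and define
$$g(t)=\frac1{2\pi}\int e^{-iyt}\,\frac{e^{-(1+\eta^2)y^2/2}}{\mathbb Ee^{iyS}}\,dy. \tag{3.2}$$

Finally, choose an even function $\varphi:\mathbb R\to\mathbb R^q$, possibly depending on $n$. We require $q$ and the $C_b^2$ norm of $\varphi$ to be at most a fixed power of $\log n$. Smoothed indicators of the intervals $[-\tau,\tau]$, for $\tau$ on a grid, are an example. Our statistics are
$$\widehat V_j=\frac1p\sum_{l\in\text{block }j}(L_l-c_n)+b\big(\sqrt2\,\eta\,\Theta_j+\zeta_j\big),$$
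$$\widehat F_j=\frac1k\sum_{l\in\text{block }j}\ \sum_{i=1}^m\varphi(u_{l,i})+\sqrt2\,b\,\eta\,\Theta'_j .$$
The variables $\Theta_j\sim N(0,1)$, $\Theta_j'\sim N(0,I_q)$ and $\zeta_j$ are drawn independently of each other and of $\mathcal F$. The density of $\zeta_j$ is proportional to $\max(g,0)$.

The randomization costs nothing at first order. The noise level in our results is $s_n$, where
$$s_n^2=b^2(1+3\eta^2)=\frac2k\big(1+O(1/\log n)\big).$$
We write $\mathcal L_n$ for the law of $\widehat F_1$ when $X$ is a standard Brownian motion.

## 4. Gaussian representation of the block statistics

In both theorems, the extension of the probability space carries the randomization of Section 3, with its prescribed law and independent of $\mathcal F$. The first theorem needs no structural assumption on $\sigma$.

**Theorem 1.** *Suppose that Assumption A and (3.1) hold. On an extension there are i.i.d. pairs $(\varepsilon_j,F_j^\circ)$ with law $N(0,1)\otimes\mathcal L_n$, the $j$th pair being independent of $\mathcal F_{(j-1)k/n}$, such that*
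$$\mathbb P\big(\widehat V_j=\bar V_j+s_n\varepsilon_j\ \text{ and }\ \widehat F_j=F_j^\circ\ \text{ for all }j\le J\big)\ge1-C(\log n)^Cn^{-\iota}.$$
*Here $2\iota=\min\{\kappa+2H-1,\ \kappa-r/2,\ 4H-1,\ 1-r,\ 2\rho\}>0$.*

It follows that every test built from $(\widehat F_j)$ and calibrated on Gaussian samples has asymptotically exact size. Likewise, every function of the errors $(\widehat V_j-\bar V_j)$ has asymptotically its Gaussian law. This gives, for instance, exact simultaneous intervals for the averages of $V$ over all unions of blocks.

In Theorem 1, the noise may still drive the future volatility. Our main result removes this dependence.

**Theorem 2.** *Suppose that Assumptions A and B and (3.1) hold. On an extension there are a Brownian motion $W'$ independent of $Z$, and i.i.d. pairs $(\varepsilon_j,F_j^\circ)$ with law $N(0,1)\otimes\mathcal L_n$, with the following properties. Put $V'=\log\Lambda(W',Z)^2$.*

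1. *The three objects $(W',Z)$, $(\varepsilon_j)_{j\le J}$ and $(F_j^\circ)_{j\le J}$ are independent.*
2. *We have $W'=W$ at all multiples of $m/n$. The process $V'$ has the law of $V$, and*
$$\|V'-V\|=O_P\big(n^{-H-\kappa/2}(\log n)^C\big)=o_P(n^{-1/2}).$$
3. *With probability tending to one,*
$$\widehat V_j=\bar V'_j+s_n\varepsilon_j\quad\text{and}\quad\widehat F_j=F_j^\circ\qquad\text{for all }j\le J.$$

*The convergence is uniform over models that share the constants in Assumptions A and B.*

The number of errors that are jointly independent of the volatility is about $n^{1-\kappa}$. By comparison, stable convergence gives independence only in the limit, and only for finitely many statistics at a time. The theorem also shows that a preliminary test based on $(\widehat F_j)$ does not distort later inference based on $(\widehat V_j)$.

**Remark.** For $H=1/2$, any $\kappa\in(r/2,1)$ is allowed. Blocks can thus be much shorter than the optimal smoothing window of $\sqrt n$ observations. For rough volatility, the optimal window has $n^{2H/(2H+1)}$ observations, and (3.1) can reach it only if $H>(\sqrt5-1)/4$. We do not claim that (3.1) is optimal.

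## 5. Transfer of Gaussian procedures

For a deterministic $v\in L^2[0,1]$, let $P_{n,v}$ be the law of $(\bar v_j+s_n\varepsilon_j)_{j\le J}$. This is the Gaussian sequence model. In this section the assumptions of Theorem 2 are in force.

**Corollary 1.** *Let $g_n:L^2[0,1]\times\mathbb R^J\to[0,1]$ be measurable. Suppose that $|g_n(v,y)-g_n(v',y)|\le Cn^\beta\|v-v'\|$ for some $\beta<H+\kappa/2$; the value $\beta=1/2$ is always allowed. Then, for every bounded $\sigma(W,Z)$-measurable variable $U$,*
$$\mathbb E\big[U\,g_n(V,\widehat V)\big]-\mathbb E\Big[U\int g_n(V,y)\,P_{n,V}(dy)\Big]\longrightarrow0.$$

No regularity in $y$ is required, so the procedure behind $g_n$ can be arbitrary. Three cases are worth recording.

- *Risk.* Bounded risks, with a loss that is Lipschitz as above, may be computed as if the volatility were deterministic. This includes Bayes procedures derived under the assumption of no leverage.
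- *Coverage.* A confidence set for $v$ in the Gaussian model keeps its coverage for $V$ after enlargement by $n^{-1/2}$ in $L^2[0,1]$.
- *Limit laws.* Let $\Upsilon$ be a Lipschitz functional on $L^2[0,1]$, and let $w_n=O(\sqrt n)$. Suppose that $w_n(T_n-\Upsilon(v))$ converges in law under $P_{n,v}$ for almost every path $v$ of $V$. Then $w_n(T_n(\widehat V)-\Upsilon(V))$ converges stably with respect to $\sigma(W,Z)$, to the corresponding mixture.

As an example, we obtain optimal data-driven smoothing of the volatility path. The argument is the classical one of Li [10], and it uses the independence of signal and noise.

**Corollary 2.** *Let $\mathcal A_n$ be a deterministic family of at most $n$ matrices of size $J\times J$. Suppose that each has operator norm at most $K$ and satisfies $\operatorname{tr}(A^\top A)\ge(\log n)^2$. Let $\hat A$ minimize $|\widehat V-A\widehat V|^2+2s_n^2\operatorname{tr}A$ over $\mathcal A_n$. Then*
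$$\frac{|\hat A\widehat V-\bar V|^2}{\min_{A\in\mathcal A_n}|A\widehat V-\bar V|^2}\stackrel{\mathbb P}{\longrightarrow}1 .$$

Thus the selected smoother does as well as the best one in hindsight. Neither the leverage nor the volatility of volatility has to be estimated.

## 6. Limits of the Gaussian reduction

Take any block size $k=o(n)$ and any $s_n>0$ with $ks_n^2$ bounded. A sequence of randomized statistics $\widetilde V\in\mathbb R^J$ is a *reduction* for a class of models if, along every sequence of models in the class,
$$\mathbb P(\widetilde V_j=\bar V_j+s_n\varepsilon_j\text{ for all }j)\to1$$
for some i.i.d. standard normal $\varepsilon_j$. The reduction is *exogenous* if it also has such a representation with $\bar V'_j$ in place of $\bar V_j$, where $\|V'-V\|=o_P(n^{-1/2})$ and $\varepsilon$ is independent of $V'$.

**Theorem 3.** *Let the constant $K$ be large enough.*

(a) *Every reduction for the class defined by A and B satisfies $\liminf ks_n^2\ge2$.*

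(b) *If A and B are imposed with $H\in(0,1/4]$, no reduction exists.*

(c) *No reduction exists if the jump part may be any Lévy process whose Lévy measure satisfies $\int(|x|^r\wedge1)\,\lambda(dx)\le K$, with $r\in(1,2)$.*

(d) *No exogenous reduction exists for the class defined by A alone. This remains true if $\sigma$ is required to be Lipschitz in time.*

Part (d) shows that smoothness in time cannot replace Assumption B.

Some questions remain open. We do not treat $r=1$, multivariate prices or microstructure noise. Our reduction goes from the data to the Gaussian model. Apart from the optimal noise level in (a), we make no claim about the reverse direction.

## 7. Proofs

Put $h=m/n$. Constants $C$ depend only on the constants in the assumptions. We write $x_n\lesssim y_n$ if $x_n\le C(\log n)^Cy_n$ for large $n$. Let $z_l$ be defined like $x_l$, with $W$ in place of $X$.

We will use a parity property. If a functional of $W-W_s$ is even, the integrand in its martingale representation is odd, and conversely an odd functional has an even integrand. This follows from uniqueness of the representation, applied to $-W$.

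### 7.1. Localization

Suppose that a model coincides, on events of probability arbitrarily close to one, with models satisfying the assumptions for the same $H$ and $r$. Then Theorems 1 and 2 still hold, with error probability $o(1)$ and without uniformity. Indeed, the construction of $W'$ does not involve the model. Apart from that construction, the proofs use only two bounds in probability, on the vector $\delta$ below and on $\|V'-V\|$. Both bounds localize.

### 7.2. Proof of Proposition 1

(a) The first bound in A2 is immediate. For the second, write $\gamma=\int_s^t\chi_u\,dW_u$. Since $\chi_u$ is odd, $\mathbb E_s\chi_u=0$. As $M$ is orthogonal to $W$,
$$\mathbb E_s(\gamma\sigma_t)=\mathbb E_s\Big(\gamma\int_s^t\tilde\alpha_u\,du\Big)+\mathbb E_s\int_s^t\chi_u(\tilde\sigma_u-\tilde\sigma_s)\,du.$$
By the Cauchy–Schwarz inequality, both terms have norm at most $C\|\gamma\|_{\mathbb P}(t-s)$.

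(b) Itô's formula and part (a) give A2. For B, take $Z=(Y_0,B,\tilde\mu)$. We use the transformation of Doss and Sussmann [5, 15].

Let $\phi(w,y)$ be the flow of $a_1$, and put $\Psi(w,y)=\phi(-w,y)$. Then $\partial_w\Psi+D_y\Psi\,a_1=0$. The derivatives of $\phi$ and $\Psi$ of orders one to three are bounded on $\{|w|\le A\}$. By Itô's formula, $U_t=\Psi(W_t,Y_t)$ solves an equation with no $dW$ term:
$$dU_t=\hat a_0(W_t,U_t)\,dt+\hat a_2(W_t,U_t)\,dB_t+\int\hat a_3(W_t,U_{t-},x)\,\tilde\mu(dt,dx).$$
With $y=\phi(w,u)$, the coefficients are
$$\hat a_2=D_y\Psi\,a_2,\qquad \hat a_3=\Psi(w,y+a_3)-\Psi(w,y),$$
$$\hat a_0=D_y\Psi\,a_0+\tfrac12\partial_w^2\Psi+\partial_wD_y\Psi\,a_1+\tfrac12D_y^2\Psi:(a_1a_1^\top+a_2a_2^\top)+\int(\hat a_3-D_y\Psi\,a_3)\,d\lambda.$$
On $\{|w|\le A\}$, the functions $\hat a_0$, $\hat a_2$ and $\hat a_3/\bar a$ are bounded and Lipschitz in $(w,u)$. The solution $Y'$ driven by $(W',Z)$ gives a process $U'$ that solves the same equation with $W'$ in place of $W$.

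Since $(W,W')$ is independent of $Z$, both equations remain valid when $(W,W')$ is added to the initial $\sigma$-field of the filtration generated by $Z$. On $\{\sup|W|\vee\sup|W'|\le A\}$, Gronwall's lemma gives
$$\mathbb E(|U_t-U_t'|^2\mid W,W')\le K_A\|f\|^2.$$
On the same event, $|Y_t-Y'_t|\le K_A(|f_t|+|U_t-U_t'|)$. This proves B.

(c) The first bound in A2 follows from Gaussian moments. For the second, expand $\bar\sigma(Y_t)$ around $\mathbb E_sY_t$. The constant term contributes nothing because $\gamma$ is centered. The linear term contributes nothing because $\gamma$ is even and independent of $B$. The remainder has norm at most $C(t-s)^{2H}$.

For B, take $Z=B$ and put $\mathsf k(t)=t^{H-1/2}$. Integration by parts expresses the Wiener integral as a linear functional of the path. Hence $Y'-Y=\varrho\,\mathsf k*\dot f$. For $\epsilon\in(0,1]$, write $\mathsf k=\mathsf k_1+\mathsf k_2$ with $\mathsf k_2(t)=\mathsf k(t\vee\epsilon)$. Young's inequality gives
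$$\|\mathsf k_1*\dot f\|\le C\epsilon^{H+1/2}\|\dot f\|,\qquad \|\mathsf k_2*\dot f\|=\|\mathsf k(\epsilon)f+\mathsf k_2'*f\|\le2\epsilon^{H-1/2}\|f\|.$$
Take $\epsilon=\|f\|/\|\dot f\|$, which is at most one. ∎

### 7.3. Proof of Theorem 1

#### 7.3.1. Expansion on one group

For $\nu=1,\dots,q$, define
$$\Phi_0(x)=\log\frac{|\Pi x|^2}{m-1},\qquad \Phi_\nu(x)=\frac1m\sum_{i=1}^m\varphi_\nu\Big(\frac{\sqrt{m-1}\,(\Pi x)_i}{|\Pi x|}\Big).$$
If group $l$ covers $[s,s+h]$, put
$$D_l^0=L_l-\Phi_0(z_l)-\frac1h\int_s^{s+h}V_t\,dt,\qquad D_l^\nu=\Phi_\nu(x_l)-\Phi_\nu(z_l).$$

**Lemma 1.** *For $0\le\nu\le q$,*
$$\|D_l^\nu\|_{\mathbb P}^2\lesssim n^{-2H}+n^{r/2-1},\qquad \|\mathbb E_sD_l^\nu\|_{\mathbb P}\lesssim n^{-2H}+n^{r/2-1}+n^{-1/2-\rho}.$$

*Proof.* We drop the index $l$. Let $I_1,\dots,I_m$ be the sampling intervals of the group, and put $\xi_t=\sigma_t/\sigma_s-1$. Then $\Pi x=\sigma_s\Pi(z+e+w)$, where
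$$e_i=\sqrt n\int_{I_i}\xi_t\,dW_t,\qquad w_i=\frac{\sqrt n}{\sigma_s}\Big(\int_{I_i}(\alpha_t-\alpha_s)\,dt+\sum_{t\in I_i}\Delta X_t\Big).$$
We have $(\sqrt n|y|)\wedge1\le n^{r/2}(|y|^r\wedge1)$. Assumption A therefore gives
$$\|\mathbb E_s|e|^2\|_{\mathbb P}\lesssim n^{-2H},\qquad \mathbb E(|w|\wedge1)^2\lesssim n^{r/2-1},\qquad \|\mathbb E_s(|w|\wedge1)\|_{\mathbb P}\lesssim n^{r/2-1}+n^{-1/2-\rho}. \tag{7.1}$$
Since $\sigma$ is bounded above and below,
$$\frac1h\int_s^{s+h}(V_t-V_s)\,dt=\frac2h\int_s^{s+h}\xi_t\,dt+O\Big(\frac1h\int_s^{s+h}\xi_t^2\,dt\Big). \tag{7.2}$$

Let $D^*=L-\Phi_0(z)-V_s$ if $\nu=0$, and $D^*=D^\nu$ otherwise. Let $\mathcal E=\{1\le|\Pi z|\le m\}$. Because $m\ge\log n$, chi-square tail bounds show that $\mathbb P(\mathcal E^c)$ decays faster than any power of $n$. Moreover, $|D^*|\lesssim1+|\Phi_0(z)|$ and $z$ is independent of $\mathcal F_s$. Hence $\mathbb E_s(|D^*|^21_{\mathcal E^c})\le n^{-4}$ for large $n$.

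Put $\Gamma=\nabla\Phi_\nu(z)1_{\mathcal E}$, so that $|\Gamma|\lesssim1$. We claim that on $\mathcal E$,
$$|D^*|\lesssim|e|\wedge1+|w|\wedge1,\qquad |D^*-\langle\Gamma,e\rangle|\lesssim|e|^2+|w|\wedge1. \tag{7.3}$$
Suppose first that $|e|+|w|\le1/2$. Then $L$ is not clipped, and the segment from $z$ to $z+e+w$ stays in $\{y:|\Pi y|\ge1/2\}$. On that set the first two derivatives of $\Phi_\nu$ are $\lesssim1$, so Taylor's formula gives (7.3). Otherwise, $|e|>1/4$ or $|w|>1/4$. Then (7.3) follows from $|D^*|\lesssim1$ and $|\langle\Gamma,e\rangle|\lesssim|e|$.

The first bound of the lemma follows from (7.1)–(7.3). For the second, it remains to show that
$$\Big\|\mathbb E_s\langle\Gamma,e\rangle-1_{\{\nu=0\}}\frac{2\mathbb P(\mathcal E)}h\int_s^{s+h}\mathbb E_s\xi_t\,dt\Big\|_{\mathbb P}\lesssim n^{-2H}. \tag{7.4}$$

The vector $\Gamma$ is odd. Hence $\Gamma_i=\int_s^{s+h}\gamma_{i,t}\,dW_t$, where $\gamma_{i,t}$ is an even functional of $(W_u-W_s)_{s\le u\le t}$. By the Itô isometry,
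$$\mathbb E_s\langle\Gamma,e\rangle=\sum_i\sqrt n\int_{I_i}\Big(\mathbb E\gamma_{i,t}\;\mathbb E_s\xi_t+\sigma_s^{-1}\mathbb E_s\big[(\gamma_{i,t}-\mathbb E\gamma_{i,t})\sigma_t\big]\Big)dt.$$
By A2 and the Cauchy–Schwarz inequality, the terms containing $\sigma_t$ have total norm at most $Ch^{2H}\sum_i\|\Gamma_i\|_{\mathbb P}\lesssim n^{-2H}$.

For a Borel set $I\subset I_i$, conditioning on $z$ gives
$$\int_I\mathbb E\gamma_{i,t}\,dt=\mathbb E\Big(\Gamma_i\int_IdW\Big)=\sqrt n\,|I|\,\mathbb E(\Gamma_iz_i).$$
Thus $\mathbb E\gamma_{i,t}=\sqrt n\,\mathbb E(\Gamma_iz_i)$ for almost every $t\in I_i$. By permutation symmetry, $\mathbb E(\Gamma_iz_i)=\mathbb E\langle\Gamma,z\rangle/m$. By homogeneity, $\langle\Gamma,z\rangle$ equals $2\cdot1_{\mathcal E}$ if $\nu=0$, and zero otherwise. This proves (7.4). ∎

#### 7.3.2. Making the noise Gaussian

**Lemma 2.** *For large $n$, the function $g$ in (3.2) is integrable. If $\zeta$ is independent of $S$ and has density proportional to $\max(g,0)$, then the law of $S+\zeta$ is within $n^{-2}$ of $N(0,1+\eta^2)$ in total variation.*

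*Proof.* Put $\omega=(p\psi'(a))^{-1/2}$. The cumulant function of $S$ is
$$\mathcal K(z)=p\big[\log\Gamma(a+\omega z)-\log\Gamma(a)-\omega z\psi(a)\big],$$
where $\Gamma$ is now Euler's function. Since $\psi'(a)\ge1/a$, we have $\omega\le(a/p)^{1/2}$. In the strip $|\operatorname{Re}z|\le\sqrt k/4$, it follows that
$$|\mathcal K'''(z)|\le2p\omega^3\sum_{i\ge0}(a/2+i)^{-3}\le C/\sqrt k.$$

Put $R(z)=\mathcal K(z)-z^2/2$. For $z=x+iy$ in the strip, the product formula for $\Gamma$ gives
$$\operatorname{Re}\mathcal K(z)-\mathcal K(x)=-\frac p2\sum_{j\ge0}\log\Big(1+\frac{\omega^2y^2}{(a+\omega x+j)^2}\Big)\ge-\frac{y^2}2\mathcal K''(x).$$
Therefore
$$|R(z)|\le\frac{C|z|^3}{\sqrt k},\qquad -\operatorname{Re}R(z)\le\frac{C(|x|^3+|x|y^2)}{\sqrt k}.$$

Let $x_0=k^{1/8}$. For $|x|\le x_0$ and large $n$, the last bound is at most $1+\eta^2y^2/4$. We may therefore shift the contour in (3.2):
$$g(t)=\frac1{2\pi}\int\exp\big(-zt+\eta^2z^2/2-R(z)\big)\,dy,\qquad z=x+iy,\quad|x|\le x_0.$$

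If $|t|\le\eta^2x_0$, take $x=t/\eta^2$. Then $g(t)$ is the $N(0,\eta^2)$ density multiplied by $\mathbb Ee^{-R(x+iG/\eta)}$, where $G$ is standard normal. This factor differs from one by at most
$$Ck^{-1/2}\,\mathbb E\big[(x_0^3+|G/\eta|^3)e^{G^2/4}\big]=o(1).$$
Hence $g(t)>0$ in this range.

If $|t|>\eta^2x_0$, take $x=x_0\operatorname{sign}t$. This gives $|g(t)|\le C\eta^{-1}e^{-x_0|t|/2}$.

Thus $g$ is integrable, and its negative part has mass at most $C\eta^{-1}e^{-\eta^2k^{1/4}/2}$. By Fourier inversion, $\int g=1$, and the convolution of $g$ with the law of $S$ is $N(0,1+\eta^2)$. The density of $\zeta$ differs from $g$ in $L^1$ by at most twice the mass of the negative part. ∎

#### 7.3.3. The coupling

Let $\delta_j=p^{-1}\sum_{l\in\text{block }j}D_l\in\mathbb R^{1+q}$. After subtracting their conditional means, the $D_l$ are martingale differences. Lemma 1 and $b^2\asymp1/k$ therefore give
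$$\frac{\mathbb E|\delta|^2}{b^2\eta^2}\lesssim\frac np\big(n^{-2H}+n^{r/2-1}\big)+n\big(n^{-4H}+n^{r-2}+n^{-1-2\rho}\big)\lesssim n^{-2\iota}. \tag{7.5}$$

Define $S_j\in\mathbb R^{1+q}$ by
$$S_j^\nu=\frac1{bp}\sum_{l\in\text{block }j}\big(\Phi_\nu(z_l)-c_n1_{\{\nu=0\}}\big).$$
The coordinate $S_j^0$ has the law of $S$ and depends only on the lengths $|\Pi z_l|$. The other coordinates depend only on the directions of the $\Pi z_l$, so they are independent of $S_j^0$. All coordinates have variance $\lesssim1$.

We realize $\sqrt2(\Theta_j,\Theta_j')$ as $G_j+G_j'$, a sum of two independent standard normal vectors. Put $N_j=S_j+\eta G_j$. Then
$$(\widehat V_j,\widehat F_j)=(\bar V_j+b\zeta_j,\,0)+\delta_j+b(N_j+\eta G_j'). \tag{7.6}$$

Let $\mathcal G$ be generated by $\mathcal F$, the $G_j$, the $\zeta_j$, and a supply of independent uniform variables. We now specify $G'$. The total variation distance between $N(d,I)$ and $N(0,I)$ is at most $|d|$. By a maximal coupling given $\mathcal G$, there are standard normal arrays $G'$ and $G''$, each independent of $\mathcal G$, such that
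$$\mathbb P\big(\delta+b\eta G'\ne b\eta G''\mid\mathcal G\big)\le\frac{|\delta|}{b\eta}\wedge1. \tag{7.7}$$
In particular, the randomization has the prescribed law and is independent of $\mathcal F$.

Let $F_j^\circ$ consist of the last $q$ coordinates of $b(N_j+\eta G_j'')$. Its law is $\mathcal L_n$. By Lemma 2, the law of $b(N_j^0+\eta G_j''^{\,0}+\zeta_j)$ is within $n^{-2}$ of $N(0,s_n^2)$. Using a fresh uniform variable for each $j$, we couple this variable with $s_n\varepsilon_j$, where $\varepsilon_j$ is standard normal. The two differ with probability at most $n^{-2}$.

The pair $(\varepsilon_j,F_j^\circ)$ is a function of the Brownian increments in block $j$ and of auxiliary variables with index $j$. This gives the stated independence properties. Combining (7.5)–(7.7) completes the proof. ∎

### 7.4. Proof of Theorem 2

#### 7.4.1. A nearby Brownian motion independent of the noise

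We use Talagrand's inequality [16]. If $\mathcal N$ is a standard Gaussian measure in any dimension and $\pi$ is a probability measure, then $\pi$ and $\mathcal N$ have a coupling whose mean squared distance is at most $2\operatorname{Ent}(\pi\mid\mathcal N)$. Optimal couplings can be chosen measurably in a parameter [19, Corollary 5.22].

**Lemma 3.** *There is a Brownian motion $W'$, constructed from $W$, the $G_j$ and independent uniform variables, such that:*

- *$W'$ is independent of $(N_j)_{j\le J}$;*
- *$f=W'-W$ vanishes at all multiples of $h$;*
- *$\mathbb E\|\dot f\|^2\lesssim n/k$.*

*Proof.* Fix an orthonormal basis of $\Pi\mathbb R^m$. Let $Q_j\in\mathbb R^{p(m-1)}$ list the coordinates of the vectors $\Pi z_l$ in block $j$. Then $Q_{j,i}=\int\dot e_{j,i}\,dW$, where the functions $\dot e_{j,i}$ are orthonormal in $L^2[0,1]$. Each of them is supported on one group and has integral zero. Hence its primitive $e_{j,i}$ vanishes at all multiples of $h$.

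The vectors $Q_j$ are independent and standard normal. They are also independent of
$$W^\circ=W-\sum_{j,i}Q_{j,i}\,e_{j,i}.$$

The vector $S_j$ is a function of $Q_j$. Since the Gaussian law maximizes entropy for a given variance, the mutual information satisfies
$$I(Q_j;N_j)\le\frac12\sum_{\nu=0}^q\log\big(1+\eta^{-2}\operatorname{Var}S_j^\nu\big)\lesssim1.$$
Let $\pi_y$ be the conditional law of $Q_j$ given $N_j=y$. Then $I(Q_j;N_j)=\mathbb E\operatorname{Ent}(\pi_{N_j}\mid\mathcal N)$.

Given $(Q_j,N_j)$, draw $Q_j'$ according to the optimal coupling of $\pi_{N_j}$ with $\mathcal N$, using a fresh uniform variable. The conditional law of $Q_j'$ given $N_j$ is then $\mathcal N$. Thus $Q_j'$ is standard normal and independent of $N_j$. By Talagrand's inequality,
$$\mathbb E|Q_j'-Q_j|^2\le2I(Q_j;N_j)\lesssim1.$$

The triples $(Q_j,Q_j',N_j)$ are independent of each other and of $W^\circ$. Therefore
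$$W'=W^\circ+\sum_{j,i}Q'_{j,i}\,e_{j,i}$$
is a Brownian motion independent of $(N_j)$. Finally, $\|\dot f\|^2=\sum_j|Q_j'-Q_j|^2$. ∎

#### 7.4.2. End of the proof

By construction, $(W,W',(N_j))$ is independent of $Z$. Hence $V'$ has the law of $V$, and $(N_j)$ is independent of $(W',Z)$.

Since $f$ vanishes at all multiples of $h$, we have $\|f\|\le h\|\dot f\|$. Let $\Omega_A=\{\sup|W|\vee\sup|W'|\le A\}$. Assumption B and Lemma 3 give
$$\mathbb E\big(\|V'-V\|^21_{\Omega_A}\big)\le CK_Ah^{1+2H}\,\mathbb E\|\dot f\|^2\lesssim K_A\,n^{-2H-\kappa}.$$
Moreover, $\mathbb P(\Omega_A^c)\to0$ as $A\to\infty$, uniformly in $n$. Since $2H+\kappa>1$, this proves part 2.

Identity (7.6) remains true if $\bar V_j$ is replaced by $\bar V_j'$ and $\delta_j$ is replaced by $\delta_j'=\delta_j+(\bar V_j-\bar V_j',0)$. By Jensen's inequality,
$$\frac1{b^2\eta^2}\sum_j(\bar V_j-\bar V_j')^2\le\frac{n}{kb^2\eta^2}\|V'-V\|^2\lesssim n\|V'-V\|^2.$$
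Together with (7.5) and the polynomial margin in part 2, this shows that $|\delta'|/(b\eta)\to0$ in probability.

Now repeat the coupling (7.7) with $\delta'$ in place of $\delta$, where $\mathcal G$ includes the uniform variables used in Lemma 3. Define $(\varepsilon_j,F_j^\circ)$ as before. This proves part 3.

These pairs are functions of $(N_j)$, $(\zeta_j)$, $G''$ and fresh uniform variables. The last three families are jointly independent of $((N_j),W',Z)$, and $(N_j)$ is independent of $(W',Z)$. This proves part 1. All bounds depend only on the constants in the assumptions. ∎

### 7.5. Proof of Corollaries 1 and 2

For Corollary 1, write $U=u(W,Z)$ and put $U'=u(W',Z)$. We have $\sup|f|^2\le h\|\dot f\|^2\to0$ in probability. Hence $U'-U\to0$ in $L^1$ whenever $u$ is bounded and continuous in its first argument. Such functions are dense in $L^1$, and $(W',Z)$ has the law of $(W,Z)$. The convergence therefore holds for every bounded $u$. By Theorem 2,
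$$\mathbb E[Ug_n(V,\widehat V)]=\mathbb E[U'g_n(V',\bar V'+s_n\varepsilon)]+o(1)=\mathbb E\Big[U'\int g_n(V',y)\,P_{n,V'}(dy)\Big]+o(1).$$
The primes can be dropped from the last expectation, by equality in law.

For Corollary 2, we may replace $\widehat V$ by $\theta+s_n\varepsilon$, where $\theta=\bar V'$. We condition on $\theta$. Put
$$\ell(A)=|A\widehat V-\theta|^2,\qquad \mathcal R(A)=|(I-A)\theta|^2+s_n^2\operatorname{tr}(A^\top A)\ge s_n^2(\log n)^2.$$
Then
$$\ell(A)-\mathcal R(A)=-2s_n\langle(I-A)\theta,A\varepsilon\rangle+s_n^2\big(|A\varepsilon|^2-\operatorname{tr}(A^\top A)\big).$$
The criterion being minimized equals
$$s_n^2|\varepsilon|^2+\ell(A)+2s_n\langle\varepsilon,(I-A)\theta\rangle-2s_n^2(\varepsilon^\top A\varepsilon-\operatorname{tr}A).$$

Apply the Gaussian tail bound, the Hanson–Wright inequality [14] and a union bound. With probability tending to one, for all $A\in\mathcal A_n$, each of the four centered terms is at most
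$$C\big(s_n\sqrt{\mathcal R(A)\log n}+s_n^2\log n\big)\le C\mathcal R(A)/\sqrt{\log n}$$
in absolute value. Hence $\ell(\hat A)/\min_A\ell(A)\to1$ in probability. Finally, $|\theta-\bar V|^2=o_P(s_n^2)$, so $\theta$ can be replaced by $\bar V$. ∎

### 7.6. Proof of Theorem 3

**Parts (b) and (c).** Take two sequences of models with deterministic volatilities. Suppose that the laws of their observations merge in total variation, and that their block averages $\bar V_j$ differ by a constant $d_n$. A reduction would force $Jd_n^2/s_n^2\to0$, and hence $\sqrt n\,d_n\to0$.

For (b), compare $\sigma\equiv1$ with $\sigma_t^2=1+n^{-H}\sin(2\pi nt)$, without drift or jumps. Both models satisfy A and B with constants independent of $n$, and their observations have the same law. But $|d_n|\sim n^{-2H}/4$, so $\sqrt n\,d_n$ does not tend to zero when $H\le1/4$.

For (c), we use the construction of Jacod and Reiß [9, proof of Theorem 3.1]. It gives two sequences of Lévy processes with Gaussian variances $1$ and $1+(n\log n)^{-(2-r)/2}$. Their Lévy measures have bounded integrals of $|x|^r\wedge1$, and the laws of their observations merge in total variation. Here $\sqrt n\,|d_n|\to\infty$ when $r>1$.

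**Parts (a) and (d).** Let $\chi$ be smooth and supported in $[1/8,3/8]$, with $\|\chi\|^2=2$. For $\theta\in\mathbb R$ and $\vartheta\in\{0,1\}$, let $X=\int\sigma\,dW$, where
$$V_t=\theta\chi(t)/\sqrt n\ \text{ on }[0,\tfrac12],\qquad \sigma_t=1+\vartheta(t-\tfrac12)\ \text{ on }[\tfrac12,1].$$
First fix $\vartheta=1$. Under $\theta=0$, the log-likelihood ratio of the observations is $\theta\,\Xi_n-\theta^2/2+o_P(1)$, where
$$\Xi_n=\frac1{2\sqrt n}\sum_i\chi(i/n)\big(n(X_{i/n}-X_{(i-1)/n})^2-1\big)\stackrel{\mathcal L}{\longrightarrow}N(0,1).$$

Given a reduction, put
$$T_n=\frac{\langle\bar\chi,\widetilde V\rangle}{s_n|\bar\chi|},\qquad \tau_n=\frac{|\bar\chi|}{s_n\sqrt n},\qquad\text{so that}\quad \tau_n^2\sim\frac2{ks_n^2}.$$
Under $\theta$, the variable $T_n-\theta\tau_n$ is asymptotically standard normal. By contiguity, $\tau_n$ is bounded. Every subsequence therefore has a further subsequence along which $\tau_n\to\tau>0$ and $(T_n,\Xi_n)$ converges in law, under $\theta=0$, to some $(T,\Xi)$.

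Le Cam's third lemma [18, Theorem 6.6] gives
$$\mathbb Ee^{iyT+\theta\Xi-\theta^2/2}=e^{iy\theta\tau-y^2/2}\qquad\text{for all real }y\text{ and }\theta.$$
By analytic continuation in $\theta$, the pair $(T,\Xi)$ is bivariate normal with unit variances and correlation $\tau$. Thus $\tau\le1$, which proves (a). It also follows that $\mathbb P(T>0,\ \Xi>0)>1/4$.

For (d), take $\theta=0$ and $\vartheta=1_{\{\Xi_n>0\}}$. This choice is $\mathcal F_{1/2}$-measurable. The volatility is then adapted and $1$-Lipschitz in time, so A holds. On $\{\Xi_n>0\}$, the observations coincide with those of the model with $\vartheta\equiv1$. Hence, along the subsequence,
$$\lim\mathbb P(T_n>0,\ \vartheta=1)>1/4.$$

Suppose that the reduction were exogenous. Since $V=0$ on $[0,1/2]$ and $\|V'-V\|=o_P(n^{-1/2})$, part (a) gives $T_n=\langle\bar\chi,\varepsilon\rangle/|\bar\chi|+o_P(1)$. Also, $\vartheta$ equals a function of $V'$ with probability tending to one. The independence of $\varepsilon$ and $V'$ would then make the limit equal to $1/4$, a contradiction. ∎
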